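\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{Singular tori and the length of\\ Seifert fibered filling slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{Mathematics subject classification: {\em Primary 57K32.}}
\footnotetext[2]{Keywords and phrases: Singular surfaces, Dehn filling, 6-theorem, Seifert fibered manifolds}

\begin{abstract}
Using singular tori, we show that Dehn filling a cusped hyperbolic 3-manifold along slopes of length at least $5.996$ never produces a Seifert fibered manifold, and that the result is either hyperbolic or toroidal. So the constant in the 6-theorem is sharp only for toroidal fillings, as Hoffman and Purcell suggested.
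\end{abstract}

\section{Introduction}

The 6-theorem of Agol [Ag] and Lackenby [La], together with geometrization, says that filling a cusped hyperbolic 3-manifold along slopes longer than $6$ gives a hyperbolic manifold. The constant cannot be lowered, since there are toroidal fillings along slopes of length exactly $6$ [Ag, AB]. Hoffman and Purcell [HP] raised the question of the bound for the other kinds of exceptional filling, and suggested that $6$ is sharp only in the toroidal case. They proved that on a manifold with one cusp, a small Seifert fibered slope with infinite fundamental group has length strictly less than $6$. This leaves open whether Seifert fibered slopes can have lengths tending to $6$.

The difficulty with Seifert fibered fillings is that the surface which detects them is a torus. The 6-theorem is proved by pleating a singular punctured surface and estimating the density of its cusp neighborhoods, and a punctured torus can attain the maximal density. No estimate carried out on the surface alone can therefore improve the constant. One has to use the way the surface meets itself.

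Let $M$ be an orientable complete hyperbolic 3-manifold of finite volume with $n\geq 1$ cusps. Fix horoball neighborhoods $C_1,\dots,C_n$ of the cusps whose interiors are embedded and disjoint. The length of a slope $s_i$ on $\bdd C_i$ is the length of a euclidean geodesic representing it, and $M(s_1,\dots,s_n)$ is the closed manifold obtained by filling along these slopes. Our main result is the following.

\begin{thm}
If every $s_i$ has length at least $5.996$, then $M(s_1,\dots,s_n)$ is not Seifert fibered.
\end{thm}

It is deduced from a description of all singular tori in the filled manifold.

\begin{thm}
Suppose every $s_i$ has length at least $5.996$, and put $Y=M(s_1,\dots,s_n)$.

(1) $Y$ is irreducible, and the cores of the filling solid tori have infinite order in $\pi_1(Y)$.

(2) There is a finite, possibly empty, collection of disjoint embedded $\pi_1$-injective tori and Klein bottles in $Y$ such that every $\Z^2$ subgroup of $\pi_1(Y)$ is conjugate into the group of one of them.

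In particular $Y$ is hyperbolic or toroidal.
\end{thm}

Thus a filling which is reducible, Seifert fibered, or has finite fundamental group always involves a slope shorter than $5.996$. The proof also describes the case of equality in the 6-theorem.

\begin{cor}
If every $s_i$ has length at least $6$ and $M(s_1,\dots,s_n)$ is not hyperbolic, then $M$ contains an embedded totally geodesic punctured torus or Klein bottle whose boundary slopes are filling slopes of length exactly $6$.
\end{cor}

The known strict inequalities are not uniform. Besides the theorem of [HP] just quoted, the density estimate for a planar surface gives a bound which tends to $6$ as the number of punctures grows. An example is the bound $6-7/c$ for the meridian of a knot with $c$ crossings [AC]. We do not determine the best constants in Theorems 1.1 and 1.2. The one in Theorem 1.2 is at least $10/\sqrt3>5.77$, by the reducible fillings constructed in [HP].

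The plan of the proof is taken from Wu's work on Montesinos knots [Wu]. He takes an immersed torus in the surgered manifold and uses a count of angles to force all its pieces to be standard. He then shows that such an ``elementary'' surface leads to an embedded torus or Klein bottle. Here the pieces are ideal triangles instead of disks in tangle spaces, and the angles are replaced by lengths of horocyclic arcs, which were also used in [HP]. A plain count would show only that most triangles are nearly standard. To control every triangle we give the vertices weights which decay exponentially with the distance from the nonstandard ones.

Section 2 collects some inequalities for ideal triangles. In Section 3 we put singular surfaces in essential position and pleat them; this follows [Ag] and [La], and is included because we need a precise statement. Section 4 contains the weighted count, which shows that only elementary tori occur. Section 5 shows that elementary tori cover embedded surfaces. The theorems are proved in Section 6.

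\section{Preliminaries}

Throughout the paper $L$ is a number with $5.996\leq L\leq 6$, and every $s_i$ has length at least $L$. We put
$$\delta=6-L\leq 0.004,\qquad \Lambda=1.19,\qquad \rho=\Lambda/2=0.595 .$$
Let $C=\bigcup C_i$, and let $\mathcal H$ be the set of horoballs in $\HH^3$ lying over $C$. They have disjoint interiors. Let $X$ be the compact manifold with interior $M$, and write $Y=X\cup W$, where $W$ is the union of the filling solid tori. Triangulations of surfaces need not be simplicial, and the valence $d_v$ of a vertex $v$ is the number of corners at $v$.

Suppose two horoballs in $\HH^2$ or $\HH^3$ have disjoint interiors and are at distance $d$. The geodesic joining their centers is said to have {\it $\lambda$-length\/} $e^{d/2}\geq1$. In the upper half space, let the horoball at $\infty$ be bounded by the plane of height $1$, and let the horoballs at $z$ and $z'$ have euclidean diameters $D$ and $D'$. Then
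$$\lambda(\infty,z)=\frac1{\sqrt D},\qquad \lambda(z,z')=\frac{|z-z'|}{\sqrt{DD'}}. \eqno(2.1)$$

Consider an ideal triangle with a horoball at each vertex. The {\it width\/} of a corner is the length of the horocyclic arc which the triangle cuts out at that vertex. By (2.1), if the sides have $\lambda$-lengths $a,b,c$, then the corner opposite to $c$ has width $c/(ab)$. Hence a width is at most the $\lambda$-length of the opposite side, and the product of two widths in one triangle is at most $1$. The sum of the three widths is
$$\sigma=\frac{a^2+b^2+c^2}{abc}.$$

We will use the existence of Delaunay triangulations, which is due to Penner [Pe]. See [Sp, Section 4] for the euclidean form given here.

\begin{thm}
A complete hyperbolic surface of finite area with at least one cusp, and with a horocycle chosen at each cusp, has an ideal triangulation with the following properties.

(1) The $\lambda$-lengths of the sides of each triangle satisfy the triangle inequalities.

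(2) In the euclidean triangles having these side lengths, the two angles opposite to any edge have sum at most $\pi$.
\end{thm}

Part (1) of the next lemma is the density bound behind the 6-theorem.

\begin{lemma}
Suppose a triangle has sides of $\lambda$-lengths $1\leq a\leq b\leq c\leq a+b$, and widths $h_1,h_2,h_3$.

(1) $\sigma\leq 3$.

(2) If $c\leq\Lambda$, and $y_1,y_2,y_3$ are positive numbers with all ratios $y_i/y_j\geq\rho$, then $\sum y_i(h_i-1)\leq0$.

(3) If $b>\Lambda$ then $\sigma<2.841$.

(4) If $b\leq\Lambda<c$ and $c^2\leq a^2+b^2$, then $\sigma<2.872$.
\end{lemma}

\proof Let $t=h_1=c/(ab)$ be the largest width. Then $t\leq 1/a+1/b\leq2$. If $t\leq1$ then (1) and (2) are clear, so assume $t>1$. Since $h_2,h_3\leq 1/t$, we have $\sigma\leq t+2/t\leq3$. In (2) we have $t\leq c\leq\Lambda$, so
$$\sum y_i(h_i-1)\leq y_1\bigl((t-1)-2\rho(1-1/t)\bigr)=y_1(t-1)(1-\Lambda/t)\leq0.$$

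(3) As $\sigma$ is convex in $c$, it is enough to consider $c=b$ and $c=a+b$. In the first case $\sigma=2/a+a/b^2\leq 2+1/\Lambda$. In the second, $\sigma=2/a+2/b-2/(a+b)$. This is decreasing in $a$ and in $b$, so it is at most $2+2/(\Lambda+\Lambda^2)\leq2+1/\Lambda$. Finally $2+1/\Lambda<2.841$.

(4) The derivative $\bdd\sigma/\bdd a$ has the sign of $a^2-b^2-c^2$, and similarly for $b$. Lowering $a$ and then $b$ to $1$ therefore gives $\sigma\leq c+2/c$. This function is convex, and is less than $2.872$ at both ends of the interval $\Lambda\leq c\leq\sqrt2\Lambda$. \qed

\section{Singular surfaces in essential position}

We consider maps $g:(\Sigma,\bdd\Sigma)\to(Y,W)$ of four types.

\medskip
(S) $\Sigma$ is a sphere, and $g$ is an embedding whose image bounds no ball.

(D) $\Sigma$ is a disk, and $g|\bdd\Sigma$ is essential in $W$.

(A) $\Sigma$ is an annulus, both boundary curves are essential in $W$, and the image of a spanning arc is not homotopic into $W$ rel endpoints.

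(T) $\Sigma$ is a torus, and $g$ is $\pi_1$-injective.
\medskip

The condition in (A) does not depend on the spanning arc. Note that changing $g$ on a disk in $\Int\Sigma$ preserves the types (D), (A) and (T), and in type (T) it preserves the induced map on $\pi_1$.

By transversality to the cores of $W$ we may arrange that $\Sigma$ is the union of a subsurface $Q$ mapped into $X$, and some disjoint disks and collars of the components of $\bdd\Sigma$ mapped into $W$. Borrowing terms from [Wu], we call the disks {\it large vertices\/} and the collars {\it small vertices}. Let $\hat Q$ be the sphere or torus obtained by collapsing each component of $\bdd Q$ to a point. In every case the number of small vertices is at most $\chi(\hat Q)$.

\begin{defn}{\rm
The map $g$ is {\em in essential position\/} if $\chi(Q)<0$, each component of $\bdd Q$ is mapped to an essential curve on $\bdd X$, and no essential simple arc of $Q$ has image homotopic in $X$, rel endpoints, into $\bdd X$.}
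\end{defn}

In this case the boundary of a large vertex represents a nonzero multiple of some $s_i$.

\begin{lemma}
(1) If $Y$ is reducible, there is a map of type (S) in essential position.

(2) Consider the first of the types (D), (A), (T) which occurs, if any. Some map of that type is in essential position. In type (T) its image in $\pi_1(Y)$ can be any given $\Z^2$ subgroup, up to conjugacy.
\end{lemma}

\proof (1) Take an essential sphere meeting $W$ in the least number of meridian disks. Then $Q$ is incompressible. It is not a sphere or a disk because $X$ is hyperbolic. If it were an annulus it would be boundary parallel, and the sphere could be isotoped into $W$. So $\chi(Q)<0$, and since $\bdd X$ consists of tori, $Q$ is also $\bdd$-incompressible. By [Wu, Lemma 4.1], an essential arc on an embedded orientable essential surface is never homotopic into the boundary rel endpoints.

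(2) Among maps of the given type, and in type (T) with the given subgroup, choose one for which the number $N$ of large vertices is least. If the boundary of a large vertex were trivial on $\bdd X$, we could map that vertex into $\bdd X$ and reduce $N$. The boundary of a small vertex is essential in $W$. So all curves of $\bdd Q$ are essential on $\bdd X$.

As $\bdd X$ is $\pi_1$-injective, $Q$ is not a disk. If $Q$ is an annulus, then $g|Q$ is homotopic rel boundary into $\bdd X$, so $g$ is homotopic rel $\bdd\Sigma$ into $W$, contrary to (D) or (A). If $Q$ is a torus, its group is peripheral in $X$ and has cyclic image in $\pi_1(Y)$, contrary to (T). Hence $\chi(Q)<0$.

Suppose an essential simple arc $\alpha$ of $Q$ is homotopic into $\bdd X$. After a homotopy, a band around $\alpha$ is mapped into $\bdd X\subset W$. If $\alpha$ joins a large vertex to a different vertex, we can merge the two along the band and reduce $N$. If it joins two different small vertices, (A) is violated. So both ends lie on one vertex $v$. Close $\alpha$ up inside $v$ to a simple loop $\gamma$, which is mapped into $W$. If $v$ is small, do this so that $\gamma$ bounds a disk in $\Sigma$.

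Assume first that $\gamma$ bounds a disk $E$. Since $\alpha$ is essential, $E$ contains a large vertex other than $v$. If $g(\gamma)$ is trivial in $W$, we can map all of $E$ into $W$ and add it to $v$, which reduces $N$. Otherwise $g|E$ has type (D), so by our choice of type $g$ has type (D) as well. But $g|E$ has fewer large vertices than $g$. This is clear if $v$ is large, and if $v$ is small then there are large vertices on both sides of $\alpha$. Either way minimality is contradicted.

Now assume $\gamma$ is essential in $\Sigma$, so $v$ is large and the type is (A) or (T). Then $g(\gamma)$ is essential in $Y$. In type (A) this is because there is no map of type (D). Cutting along $\gamma$ gives one or two annuli with boundaries essential in $W$, each with fewer than $N$ large vertices. By the choice of the type and of $N$ they do not have type (A), so their spanning arcs are homotopic into $W$ rel endpoints. If $\Sigma$ is an annulus, the same is then true of its spanning arc. If $\Sigma$ is a torus, the image of $\pi_1(\Sigma)$ is carried by one solid torus. Both are impossible. \qed

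\begin{lemma}
Suppose $g$ is in essential position. Then there are a complete hyperbolic metric of finite area on $\Int Q$, a $1$-Lipschitz map $f:\Int Q\to M$ properly homotopic to $g$, and horoball neighborhoods of the cusps at the large vertices, with the following properties. The neighborhoods have embedded disjoint interiors, they are mapped into $C$, and each has boundary of length at least $L$.
\end{lemma}

\proof Choose an ideal triangulation of $\Int Q$. By Definition 3.1 each edge lifts to a path between two distinct horoballs of $\mathcal H$. We can therefore straighten $g$ to a map $f$ taking each triangle to a geodesic ideal triangle, and pull back the metric.

Let $C^t$ be the set of points at depth at least $t\geq0$ in $C$. For large $t$, the horocyclic arcs which $\bdd C^t$ cuts from the corners around a puncture fit together into a closed horocycle. So the metric is complete. At a large vertex $v$ this horocycle has length at least $e^{-t}L$. Let $N^t_v$ be the cusp neighborhood it bounds, and define $N_v^t$ for smaller $t\geq0$ by expanding at unit speed. Since $f$ is $1$-Lipschitz, $f(N^t_v)\subset C^t$.

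Suppose that, as $t$ decreases, these neighborhoods first touch themselves or each other at some $t>0$. The two rays from a point of tangency to the cusps form a simple geodesic arc, which is mapped into $\Int C$. This contradicts Definition 3.1. Hence the $N^0_v$ have the required properties. \qed

\section{A weighted count of corners}

A {\it cluster\/} in a triangulated surface consists of a triangle and some of the triangles which share an edge with it. The next lemma is a consequence of the combinatorial Gauss--Bonnet formula. Its bound is the growth of the neighborhoods of well separated clusters in the equilateral tiling.

\begin{lemma}
In a triangulated sphere or torus $\hat Q$, take $m\geq1$ clusters, the $i$-th having at most $n_i$ triangles. Suppose the set $S_0$ of their vertices contains every vertex of valence at most $5$. Then the set $S_k$ of vertices at distance $k$ from $S_0$ in the $1$-skeleton satisfies
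$$|S_k|\leq\sum_{i=1}^m(n_i+2+6k)\qquad(k\geq0).$$
\end{lemma}

\proof Let $B_k$ be the subcomplex formed by all cells whose vertices lie in $S_0\cup\dots\cup S_k$. It has at most $m$ components. Let $V,E,T$ be its numbers of vertices, edges and triangles, and put $\Psi_k=2V-T$. Build up the clusters one triangle at a time. The first triangle of a cluster adds at most three vertices, and each further one adds at most one. A triangle which adds a vertex is itself new. Hence
$$|S_0|\leq\sum(n_i+2),\qquad \Psi_0\leq\sum(n_i+4).$$
It now suffices to prove that
$$|S_{k+1}|\leq\Psi_k+4m,\qquad \Psi_{k+1}\leq\Psi_k+6m. \eqno(4.1)$$

Fix $k$. Let $p$ and $q$ be the numbers of triangles with exactly two corners and exactly one corner in $B_k$, respectively. Then $2E=3T+p$, and the valences of the vertices of $B_k$ add up to $3T+2p+q$. Therefore
$$\Psi_k=p+2\chi(B_k),\qquad \sum_{v\in B_k}(6-d_v)=6\chi(B_k)+p-q.$$
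The sum of $6-d_v$ over all vertices is $6\chi(\hat Q)$, and the terms outside $B_k$ are nonpositive. Putting $\epsilon=\chi(B_k)-\chi(\hat Q)$, we get
$$q\leq p+6\epsilon,\qquad p+2\epsilon\leq\Psi_k.$$

Let $j$ be the number of vertices of $S_{k+1}$ all of whose edges lead to $S_k$. Adding their open stars to $B_k$ gives a subcomplex with at most $m$ components and Euler characteristic $\chi(B_k)+j$. A connected subcomplex has Euler characteristic at most $1$ unless it is the whole sphere. Hence $\epsilon+j\leq m$.

Every other vertex of $S_{k+1}$ has an edge leading to $S_k$ and an edge which does not. Going around it, we find at least two corners belonging to triangles counted by $q$. Each such triangle has two corners outside $B_k$, so $|S_{k+1}|\leq q+j$. It follows that
$$|S_{k+1}|\leq p+6\epsilon+j\leq\Psi_k+4\epsilon+j\leq\Psi_k+4m.$$
All triangles counted by $p$ and $q$ belong to $B_{k+1}$, so
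$$\Psi_{k+1}-\Psi_k\leq2(q+j)-(p+q)\leq6\epsilon+2j\leq6m.$$
This proves (4.1). \qed

\begin{defn}{\rm
An {\em elementary surface\/} is a map of type (T) in essential position, together with an ideal triangulation of $\Int Q$ such that

(1) every vertex has valence $6$, and

(2) the image of every edge lifts to a path joining two horoballs of $\mathcal H$ between which the $\lambda$-length is at most $\Lambda$.}
\end{defn}

\begin{prop}
A map in essential position has type (T), and is elementary for some triangulation.
\end{prop}

\proof Take the metric and the cusp neighborhoods of Lemma 3.3. Call a geodesic arc between cusps of $\Int Q$ {\it long\/} if its $\lambda$-length exceeds $\Lambda$. At the small vertices choose cusp neighborhoods so small that every geodesic arc ending there is long. Triangulate by Theorem 2.1, and let $\ell_v$ be the sum of the widths of the corners at $v$. Thus $\ell_v\geq L$ when $v$ is large.

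Let $S_0$ be the set of vertices of the triangles which have a long side. It contains the small vertices. A large vertex of valence at most $5$ has a corner of width at least $L/5>\Lambda$. The opposite side is long, so this vertex also belongs to $S_0$.

Suppose $S_0\neq\emptyset$. Call a triangle {\it deficient\/} if it satisfies the hypothesis of (3) or (4) in Lemma 2.2. By Theorem 2.1(2), one of the two euclidean angles opposite to a long edge is at most $\pi/2$. So every long edge is a side of a deficient triangle. Let $\Delta_1,\dots,\Delta_m$ be the deficient triangles, and form a cluster from each $\Delta_i$ and the triangles across its long sides. The vertex set of these clusters is $S_0$. In Lemma 4.1 we may take $n_i=2$ if $\Delta_i$ has one long side, and $n_i=4$ otherwise.

Give each vertex of $S_k$ the weight $y_v=\rho^k$. Consider, for one triangle, the sum of $y_v(h-1)$ over its three corners, where $h$ is the width of the corner and $v$ is its vertex. If the triangle has no long side, this sum is nonpositive by Lemma 2.2(2). If it has a long side, its three weights equal $1$ and the sum is $\sigma-3\leq0$. Adding over all triangles gives
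$$\sum_i\bigl(3-\sigma(\Delta_i)\bigr)\leq\sum_vy_vd_v-\sum_vy_v\ell_v.$$
We have $y_v\leq1$, with equality whenever $d_v\leq5$. So $\sum y_v(6-d_v)\geq\sum(6-d_v)=6\chi(\hat Q)$. There are at most $\chi(\hat Q)$ small vertices, so $\sum y_v\ell_v\geq L\sum y_v-L\chi(\hat Q)$. Combining these with Lemma 4.1, we obtain
$$\sum_i\bigl(3-\sigma(\Delta_i)\bigr)\ \leq\ \delta\sum_vy_v\ \leq\ \sum_i\delta\left(\frac{n_i+2}{1-\rho}+\frac{6\rho}{(1-\rho)^2}\right).$$
If $n_i=2$, the $i$-th term on the right is less than $0.004\cdot31.7<0.127$, while the one on the left exceeds $0.128$ by Lemma 2.2(4). If $n_i=4$, the term on the right is less than $0.004\cdot36.6<0.147$, while the one on the left exceeds $0.159$ by Lemma 2.2(3). This is a contradiction.

Hence $S_0=\emptyset$. There are no long edges and no small vertices, and every valence is at least $6$. Since $\sum(6-d_v)=6\chi(\hat Q)\geq0$, the surface $\hat Q$ is a torus and every valence equals $6$. Condition (2) of Definition 4.2 holds because $f$ is $1$-Lipschitz and maps the cusp neighborhoods into $C$. \qed

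\section{Elementary surfaces}

In this section every elementary surface is straightened along its own triangulation. This is possible because its edges are essential simple arcs. All $\lambda$-lengths and widths are now measured in $\HH^3$ with respect to $\mathcal H$, so the $\lambda$-lengths of edges lie in $[1,\Lambda]$. As before, $\ell_v$ is the sum of the six widths at $v$.

Lift a vertex $v$ to $\infty$, with its horoball bounded by the plane of height $1$. Rotate so that the filling slope of that cusp acts as translation by $\pm s$, where $s\geq L$ is real. The other ends of the edges at $v$ form a sequence $z_j\in\mathbb C$, $j\in\Z$. We may index it so that $z_{j+6}=z_j+ks$ for an integer $k\geq1$. The widths at $v$ are the numbers $|z_{j+1}-z_j|$, so
$$\ell_v\geq ks\geq L. \eqno(5.1)$$

Since the triangulation is regular, we can repeat the count with weights which decay faster.

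\begin{lemma}
Let $e$ be an edge of an elementary surface, with an end at $v_0$. Then
$$(\ell_{v_0}-L)+1.624\,(1-1/\lambda_e)\leq\tfrac{23}3\,\delta.$$
In particular $\ell_{v_0}\leq L+0.031$ and $\lambda_e\leq1.02$.
\end{lemma}

\proof For each edge put $u=1-1/\lambda$, so that $0\leq u\leq0.16$. In a triangle with sides $a,b,c$ we have $u_au_b\leq0.08(u_a+u_b)$ and $c-1\leq1.19\,u_c$. Hence
$$\frac c{ab}\leq(c-1)+(1-u_a)(1-u_b)\leq1+1.19\,u_c-0.92\,(u_a+u_b). \eqno(5.2)$$

The universal cover of the triangulated torus $\hat Q$ is the equilateral tiling of the plane. Lift $v_0$, $e$ and all lengths to it. There are $6r$ vertices at distance $r\geq1$ from $v_0$. Give the vertices at distance $r\geq0$ the weight $y=0.4^r$, so that $\sum y_v=23/3$. Multiply (5.2) by the weight of the vertex opposite to $c$, and add over all corners. All the sums converge absolutely, and we get
$$\sum_vy_v\ell_v\leq6\sum_vy_v+\sum_{e'}u_{e'}\bigl(1.19\,A_{e'}-1.84\,B_{e'}\bigr).$$
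Here $B_{e'}$ is the sum of the weights of the ends of the edge $e'$, and $A_{e'}$ is the sum of the weights of the two opposite vertices.

If both ends of $e'$ have weight $y$, the opposite vertices have weights $2.5y$ and $0.4y$, and the coefficient of $u_{e'}$ is $(3.451-3.68)y<0$. If the ends have weights $y$ and $0.4y$, then $A_{e'}\leq2y$, and the coefficient is at most $(2.38-2.576)y<0$. For $e'=e$ it equals $0.952-2.576=-1.624$. Thus
$$\sum_vy_v(\ell_v-L)+1.624\,u_e\leq\tfrac{23}3\,\delta.$$
Every term on the left is nonnegative by (5.1), and the lemma follows. \qed

\begin{lemma}
At every vertex $k=1$, and each difference $z_{j+1}-z_j$ lies in the rectangle
$$R=\{w:\ 0.92\leq{\rm Re}\,w\leq1.02,\ |{\rm Im}\,w|\leq0.26\}.$$
\end{lemma}

\proof Lemma 5.1 and (5.1) give $k=1$. Each difference $w$ has modulus equal to a width, so $1.02^{-2}\leq|w|\leq1.02$. The sum of $|w|-{\rm Re}\,w$ over six consecutive differences is $\ell_v-s\leq0.031$. Hence ${\rm Re}\,w\geq0.96-0.031$, and
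$$({\rm Im}\,w)^2=(|w|-{\rm Re}\,w)(|w|+{\rm Re}\,w)\leq0.031\cdot2.04<0.26^2.$$
\qed

Let $\mathcal T$ be the set of ideal triangles in $\HH^3$ which are lifts of triangles of elementary surfaces. We include all elementary surfaces at once. Arguments like the one for (2) below, showing that short edges cannot cross triangles with short sides, also occur in [GMM].

\begin{lemma}
Let $e$ be an edge of a triangle of $\mathcal T$.

(1) Exactly two triangles of $\mathcal T$ have $e$ as an edge, and they meet only along $e$. Wherever a lift of an elementary surface has the edge $e$, these are its two adjacent triangles.

(2) If $e$ meets a triangle $\Delta\in\mathcal T$, then $e$ is an edge of $\Delta$.
\end{lemma}

\proof Put $\mu=1.02$, and let $e$ run from $0$ to $\infty$, normalized as above. Call a horoball of $\mathcal H$ {\it big\/} if its center is finite and its diameter is at least $\mu^{-2}>0.96$. By Lemma 5.1 and (2.1), an edge of a triangle of $\mathcal T$ with one end at $\infty$ has its other end at the center of a big horoball. The centers of distinct big horoballs are more than $0.96$ apart.

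(1) By Lemma 5.2, the two triangles adjacent to $e$ in a lift of an elementary surface have their third vertices in $R$ and in $-R$. These rectangles have diameter less than $0.53$, so each contains the center of at most one big horoball. The two triangles are therefore the same for every lift. They stand vertically over two segments which meet only at $0$.

(2) Suppose $\Delta$ has a vertex at an end of $e$. We may take this end to be $\infty$. Then $\Delta$ stands over a segment which contains $0$, has length at most $\mu$, and joins the centers of two big horoballs. If $0$ were not an endpoint the length would exceed $1.92$. So $e$ is an edge of $\Delta$.

Otherwise the vertices of $\Delta$ are finite and nonzero, and their convex hull in $\mathbb C$ contains $0$. Two of them, $z$ and $z'$, subtend an angle of at least $2\pi/3$ at $0$. Thus
$$|z-z'|^2\geq|z|^2+|z'|^2+|z||z'|\geq3|z||z'|.$$
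Let $D$ and $D'$ be the diameters of their horoballs. Comparing with the horoballs at $\infty$ and at $0$ gives $D\leq1$ and $D\leq\mu^2|z|^2$. So $D\leq\mu|z|$, and likewise $D'\leq\mu|z'|$. By (2.1),
$$|z-z'|^2\leq\mu^2DD'\leq\mu^4|z||z'|.$$
This is impossible because $\mu^4<3$. \qed

The following is the counterpart of [Wu, Proposition 5.6]. In our setting no double curves have to be smoothed.

\begin{prop}
The triangles of $\mathcal T$ project to a properly embedded surface $F\subset M$ with finitely many components. It caps off to a union $\hat F$ of disjoint embedded $\pi_1$-injective tori and Klein bottles in $Y$. The $\Z^2$ subgroup of $\pi_1(Y)$ carried by any elementary surface is conjugate into the group of a component of $\hat F$.
\end{prop}

\proof At each cusp there are only finitely many big horoballs modulo the peripheral subgroup. So $\mathcal T$ consists of finitely many orbits under $\pi_1(M)$. Each triangle projects properly to $M$, hence $\mathcal T$ is locally finite.

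If two ideal triangles in $\HH^3$ intersect, then an edge of one meets the other. So by Lemma 5.3, two distinct triangles of $\mathcal T$ are disjoint or meet exactly in a common edge, and each edge lies in two triangles. Their union is therefore a properly embedded surface invariant under $\pi_1(M)$. Its quotient $F$ is embedded and consists of finitely many triangles.

By Lemma 5.3(1), a straightened elementary surface is a proper local homeomorphism $\Int Q\to F$. It is thus a finite covering of a component of $F$, and every component is covered in this way. By Lemma 5.2 each component of $\bdd Q$ represents a primitive class $\pm s_i$. It therefore covers a boundary curve of $F$ with degree one, and that curve has slope $s_i$. So $F$ can be capped off by disjoint meridian disks of $W$. The covering extends to an unbranched covering $\Sigma\to\hat F_0$ of a component of $\hat F$, and $\hat F_0$ is a torus or a Klein bottle.

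On $Q$ the composite $\Sigma\to\hat F_0\subset Y$ is homotopic to $g$. Since $\pi_1(Q)$ maps onto $\pi_1(\Sigma)$, the composite induces $g_*$ up to conjugacy. Hence a subgroup of finite index in $\pi_1(\hat F_0)$ injects into $\pi_1(Y)$. As $\pi_1(\hat F_0)$ is torsion free, the whole group injects. \qed

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem 1.2.} By Proposition 4.3, no map of type (S), (D) or (A) is in essential position. By Lemma 3.2, $Y$ is irreducible and there are no maps of type (D) or (A) at all. A core of finite order would give a map of type (D), so (1) holds.

Every $\Z^2$ subgroup of $\pi_1(Y)$ is carried by a map of type (T). By Lemma 3.2(2) and Proposition 4.3 it is carried, up to conjugacy, by an elementary surface. So (2) follows from Proposition 5.4.

If $\hat F$ is empty, then $Y$ is closed and irreducible, and $\pi_1(Y)$ is infinite and contains no $\Z^2$. Such a manifold is hyperbolic by the geometrization theorem [Pr]. If $\hat F$ is not empty, the boundary of a regular neighborhood of a component consists of $\pi_1$-injective tori, and $Y$ is toroidal. \qed

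\noindent{\bf Proof of Theorem 1.1.} Call two $\Z^2$ subgroups of $\pi_1(Y)$ equivalent if one is commensurable with a conjugate of the other. All $\Z^2$ subgroups of a torus or Klein bottle group are commensurable. So by Theorem 1.2(2) there are only finitely many equivalence classes.

Suppose $Y$ is Seifert fibered. By Theorem 1.2(1) it is irreducible with infinite fundamental group. Hence by [Sc] there is an exact sequence
$$1\to\Z\to\pi_1(Y)\to\Gamma\to1,$$
where $\Gamma$ is the group of a closed euclidean or hyperbolic 2-orbifold. For $\gamma\in\Gamma$ of infinite order, the preimage $A_\gamma$ of $\langle\gamma^2\rangle$ is isomorphic to $\Z^2$. If $A_\gamma$ and $A_{\gamma'}$ are equivalent, then some nonzero powers of $\gamma$ and $\gamma'$ are conjugate in $\Gamma$.

A closed hyperbolic orbifold has infinitely many closed geodesics with distinct images. In a euclidean orbifold group the translations have infinitely many directions modulo the finite point group. In both cases the groups $A_\gamma$ lie in infinitely many equivalence classes, which is a contradiction. \qed

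\noindent{\bf Proof of Corollary 1.3.} Take $L=6$, so that $\delta=0$. Since $Y$ is not hyperbolic, the surface $F$ of Proposition 5.4 is not empty. Lemma 5.1 and (5.1) give $\ell_v=s=6$ at every vertex of an elementary surface. The points $z_j$ then lie on a straight line, so adjacent triangles of $\mathcal T$ are coplanar. Hence each component of $F$ is totally geodesic, and its boundary slopes have length $6$. \qed

\begin{rem}{\rm
The proof of Theorem 1.1 also shows that no piece of the JSJ decomposition of $Y$ is Seifert fibered over a hyperbolic orbifold. If $\gamma$ is a nonperipheral element of infinite order in the group of such an orbifold, then every finite index subgroup of $A_\gamma$ fixes exactly one vertex of the JSJ tree. Two such groups are therefore equivalent in $\pi_1(Y)$ only if they are equivalent in the group of the piece, and again there would be infinitely many classes. The argument does not exclude Sol manifolds, which have a single class.}
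\end{rem}

\end{document}
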